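\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title{\bf Gelfand numbers of Schatten class embeddings:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hinrichs, Prochno, and Vyb\'iral found the order of the Gelfand numbers of the
identities $\Sc_p^N\hookrightarrow\Sc_q^N$, $0<p,q\le\infty$, in six regimes.
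We give a short, self-contained proof of their theorem, including the parts they
quote from earlier work. The upper bounds come from coordinate subspaces and from
the kernel and the range of one random projection. The lower bounds come from
dimension counts and one second moment. Neither Dvoretzky's theorem nor any known
estimate for widths is used.
\end{abstract}

\section{Introduction and main result}

For $0<p\le\infty$, the Schatten class $\Sc_p^N$ is the space of real $N\times N$
matrices in which the size $\|A\|_p$ of a matrix is the $\ell_p$-(quasi-)norm of its
singular values. How well two such norms can be separated by imposing linear
constraints is a basic question in Banach space geometry and in low-rank matrix
recovery. The answer is recorded by the Gelfand numbers
\[
c_n(p,q):=c_n\big(\Sc_p^N\hookrightarrow\Sc_q^N\big)
=\inf_{\codim F<n}\ \sup_{0\ne A\in F}\frac{\|A\|_q}{\|A\|_p},
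\qquad 1\le n\le N^2,
\]
where $F$ runs through linear subspaces of $\R^{N\times N}$.

For sequence spaces, the classical results are those of Kashin \cite{Ka}, Gluskin
\cite{G81,G83}, and Garnaev and Gluskin \cite{GG}. For matrices, Carl and Defant
\cite{CD} treated the cases $1\le p\le q=2$ and $2=p\le q$. Hinrichs and Michels
\cite{HM} added the case $1\le q\le2$, $q<p$, as well as lower bounds for $2<p<q$.
Ch\'avez-Dom\'inguez and Kutzarova \cite{CDK} settled $0<p\le1$, $p<q\le2$.
Building on these papers, Hinrichs, Prochno, and Vyb\'iral obtained the following
result \cite[Theorem A]{HPV}, which we prove here from scratch.

\begin{thmalpha}\label{thm:A}
For all $0<p,q\le\infty$ and all integers $N\ge1$ and $1\le n\le N^2$,
\[
c_n(p,q)\asymp_{p,q}
\begin{cases}
\max\big\{1,\frac{N^2-n+1}{N}\big\}^{1/q-1/p}
 &:\ q\le p,\\[1mm]
\min\big\{1,\frac Nn\big\}^{1/p-1/q}
 &:\ p\le1,\ p<q\le2,\\[1mm]
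\min\big\{1,\frac{N^{3/2-1/p}}{n^{1/2}}\big\}^{\frac{1/p-1/q}{1/p-1/2}}
 &:\ 1\le p\le q\le2,\\[1mm]
\min\big\{1,\frac{N^{3/2-1/p}}{n^{1/2}}\big\}
 &:\ 1\le p\le2\le q,\ n\le N^2/2,\\[1mm]
1&:\ 2\le p\le q,\ n\le N^2/2,\\[1mm]
N^{1/q-1/p}
 &:\ p\le q,\ n\ge\max\{N^2/2,\,N^2-N^{1+2/q}+1\}.
\end{cases}
\]
\end{thmalpha}

\begin{rmk}
In \cite{HPV}, lines four and five are stated for $n\le c_{p,q}N^2$ and line six
for $n\ge N^2-cN^{1+2/q}+1$, with unspecified constants. Theorem~\ref{thm:A} gives
these statements with $c_{p,q}=c=1/2$, subject to one necessary correction. If
$p<q<2$ and $N$ is large, the range printed in \cite{HPV} for line six contains
$n=1$, although $c_1(p,q)=1$. This is the reason for our condition $n\ge N^2/2$.
Nothing is lost, since for these exponents lines two and three cover every $n$.
\end{rmk}

The proof in \cite{HPV} uses the results of \cite{CD,CDK,HM}. It also needs two
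applications of the Dvoretzky--Milman theorem, an inductive construction of
matrices with a multiple largest singular value, Vasil'eva's estimates for
Kolmogorov widths in mixed norms \cite{Va}, and a new extension of those estimates.
Prochno and Strzelecki later gave an elementary proof of line two
\cite[Proposition 3.3]{PS}, and we claim no novelty for our treatment of that line.
They also derived the lower bound in line four from results of Gordon, K\"onig, and
Sch\"utt \cite[Proposition 3.2]{PS}. Recently, Prochno \cite{Pr} settled the further
regime $p<1$, $q>2$ by projecting matrix units onto a subspace.

Our proof has three main ingredients.
\begin{itemize}
\item \emph{An extreme point} of a section of the operator norm ball gives the
lower bound in line one (Lemma~\ref{lem:extreme}). This is V.~D.~Milman's argument
for the cube. In \cite[Section 2.3]{HPV} it was thought not to carry over to
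matrices. It does, by a dimension count of the kind used in semidefinite
programming \cite{Pa}.
\item \emph{One projected sign matrix} gives the lower bounds in lines three, four,
and five together (Lemma~\ref{lem:average}). The sign matrices are those of
\cite[Section 4.5]{HPV}, modelled on \cite{G81}. Projecting an isotropic random
vector is a known device, see Malykhin and Ryutin \cite{MR} and, for rank one,
\cite{Pr}. Our observation is that the triangle inequality then suffices, so that
Kolmogorov widths and mixed norms are not needed.
\item \emph{One projection with a restricted isometry property} gives all
non-trivial upper bounds for $p<q$ (Lemma~\ref{lem:rip}). This lemma is a variant
of results in \cite{CP,RFP}, and we prove it by the net method of \cite{BDDW,CP}.
Using the kernel is standard in compressed sensing, see \cite{CDK,RFP}. We also use
the range, which takes the place of Dvoretzky's theorem.
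\end{itemize}

Section~\ref{sec:tools} develops these tools. Section~\ref{sec:qp} deals with
$q\le p$ and Section~\ref{sec:pq} with $p<q$, each time beginning with the upper
bounds.

\section{Preliminaries and tools}\label{sec:tools}

\subsection{Notation and norm inequalities}

The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide constants that depend only on
their subscripts. Throughout,
\[
k:=N^2-n+1\qquad\text{and}\qquad
t_p:=\min\big\{1,N^{3/2-1/p}n^{-1/2}\big\}\quad(1\le p\le2).
\]
We call a subspace $F$ \emph{admissible} if $\codim F<n$, that is, if $\dim F\ge k$.
For $1\le r\le N$, let $M_r$ be the $Nr$-dimensional space of matrices supported on
the first $r$ rows.

We equip $\R^{N\times N}$ with the inner product $\langle A,B\rangle=\tr(A^TB)$.
For $q\ge1$ we use the triangle inequality for $\|\cdot\|_q$ and the inequality
$\langle A,B\rangle\le\|A\|_q\|B\|_{q^*}$, where $1/q+1/q^*=1$. If $A$ has rank at
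most $r$ and $0<p\le q\le\infty$, then
\begin{equation}\label{eq:rank}
\|A\|_q\le\|A\|_p\le r^{1/p-1/q}\|A\|_q .
\end{equation}
With $r=N$ this gives
\begin{equation}\label{eq:trivial}
N^{1/q-1/p}\le c_n(p,q)\le1\qquad(p\le q),
\end{equation}
which settles every line of Theorem~\ref{thm:A} when $p=q$. The next lemma combines
the familiar interpolation and extrapolation arguments based on H\"older's
inequality.

\begin{lemma}\label{lem:holder}
Let $0<p<q\le\infty$ and $0<u<v\le\infty$, with $p\le u$ and $q\le v$. Then
\[
c_n(p,q)\le c_n(u,v)^{\frac{1/p-1/q}{1/u-1/v}} .
\]
\end{lemma}

\begin{proof}
For $A\ne0$, the function $x\mapsto\log\|A\|_{1/x}$ is convex on $[0,\infty)$ by
H\"older's inequality. Its slope over $[1/q,1/p]$ is therefore at least its slope
over $[1/v,1/u]$. In other words,
\[
\bigg(\frac{\|A\|_q}{\|A\|_p}\bigg)^{\frac1{1/p-1/q}}
\le\bigg(\frac{\|A\|_v}{\|A\|_u}\bigg)^{\frac1{1/u-1/v}} .
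\]
Take the supremum over $A\in F$ and the infimum over admissible $F$.
\end{proof}

\subsection{Matrices with many maximal singular values}

\begin{lemma}\label{lem:extreme}
Every admissible subspace $F$ contains a matrix $A$ with $\|A\|_\infty=1$ that has
at least $k/(2N)$ singular values equal to $1$.
\end{lemma}

\begin{proof}
Let $A$ maximize $\|A\|_2$ on $\{A\in F:\|A\|_\infty\le1\}$. Write
$A=U\diag(I_r,D)V$ with $U,V$ orthogonal, $0\le r\le N$, and $\|D\|_\infty<1$.
The matrices $H=U\diag(0,D')V$, with arbitrary $D'\in\R^{(N-r)\times(N-r)}$, form a
space of dimension $(N-r)^2$. No such $H\ne0$ lies in $F$. Otherwise both matrices
$A\pm\varepsilon H$ would be competitors for small $\varepsilon>0$, and one of them
would have larger Hilbert--Schmidt norm than $A$. Hence
$k\le N^2-(N-r)^2\le2Nr$. In particular $r\ge1$.
\end{proof}

\subsection{Projections of sign matrices}

\begin{lemma}\label{lem:average}
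Let $1\le p\le2$, $1\le q\le\infty$, and $n\le N^2/2$. Then, for every integer
$1\le r\le N$,
\[
c_n(p,q)\ge\frac{r^{1/q}}{2\,\big(r^{1/p}+r^{1/2}/t_p\big)} .
\]
\end{lemma}

\begin{proof}
Let $F$ be admissible and let $Q$ be the orthogonal projection onto $F^\perp$. Put
\[
W=\sum_{j=1}^r\varepsilon_j\,e_{\pi(j)}e_{\sigma(j)}^T,
\]
where the signs $\varepsilon_j$ and the permutations $\pi,\sigma$ of
$\{1,\dots,N\}$ are independent and uniformly distributed. The entries of $W$ are
centred and uncorrelated, with variance $r/N^2$. Thus
$\E\|QW\|_2^2=rN^{-2}\tr Q$, and we may fix $W$ with
$\|QW\|_2^2\le r(n-1)/N^2$.

Let $A:=W-QW\in F$. The matrix $W$ has $r$ singular values equal to $1$, and the
others vanish. Therefore
\[
r^{1-1/q}\|A\|_q\ge\langle A,W\rangle=r-\|QW\|_2^2\ge r/2,
\]
while the triangle inequality and \eqref{eq:rank} give
\[
\|A\|_p\le r^{1/p}+N^{1/p-1/2}\|QW\|_2\le r^{1/p}+r^{1/2}/t_p .\qedhere
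\]
\end{proof}

\subsection{The kernel and the range of a random projection}

From now on $K:=2^{18}$.

\begin{lemma}\label{lem:rip}
Let $r\in\N$ satisfy $Kr\le N$, and put $m:=KNr$. There is an orthogonal projection
$P$ of rank $m$ on $\R^{N\times N}$ such that $T:=\frac{N^2}{m}P-I$ satisfies
\begin{equation}\label{eq:rip}
|\langle TA,B\rangle|\le\tfrac14\|A\|_2\|B\|_2
\qquad\text{for all $A,B$ of rank at most $r$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ project onto a uniformly distributed subspace of dimension $m$.

\smallskip\noindent\emph{Step 1.} For each fixed matrix $X$ and $0<\varepsilon\le1$
we have the Johnson--Lindenstrauss estimate
\begin{equation}\label{eq:JL}
\Pro\big(|\langle TX,X\rangle|>\varepsilon\|X\|_2^2\big)\le2e^{-m\varepsilon^2/8}.
\end{equation}
To see this, assume $\|X\|_2=1$. Let $g$ be a standard Gaussian vector in
$\R^{N^2}$, and recall that $\xi:=g/|g|$ is independent of $|g|$. By rotation
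invariance, $m\langle TX,X\rangle$ is distributed as
\[
Z:=N^2\sum_{i\le m}\xi_i^2-m=\E\Big[\sum_{i\le m}(g_i^2-1)\,\Big|\,\xi\Big].
\]
For $|\lambda|\le1/4$, Jensen's inequality yields
$\E e^{\lambda Z}\le\big(e^{-\lambda}/\sqrt{1-2\lambda}\,\big)^m\le e^{2m\lambda^2}$.
Markov's inequality with $\lambda=\pm\varepsilon/4$ gives \eqref{eq:JL}.

\smallskip\noindent\emph{Step 2.} Let $\mathcal B$ be the unit ball of a normed
space of dimension $Nr$. A maximal $\frac12$-separated set
$\mathcal N\subset\mathcal B$ has at most $5^{Nr}$ points, by comparing volumes.
Iterating $\mathcal B\subset\mathcal N+\frac12\mathcal B$ shows that
$\mathcal B\subset2\conv\mathcal N$.

By the singular value decomposition, every $A$ of rank at most $r$ with
$\|A\|_2\le1$ is a product $UV$, where $U$ lies in the operator norm ball of
$\R^{N\times r}$ and $V$ in the Hilbert--Schmidt ball of $\R^{r\times N}$. Choose a
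set $\mathcal N$ in each of these two balls, and let $\mathcal M$ be the set of
products. Then $\mathcal M$ has at most $25^{Nr}$ elements, all of Hilbert--Schmidt
norm at most $1$, and every such $A$ lies in $4\conv\mathcal M$.

\smallskip\noindent\emph{Step 3.} Apply \eqref{eq:JL} with $\varepsilon=1/64$ to all
matrices $X\pm Y$ with $X,Y\in\mathcal M$. The exceptional events have total
probability at most $4\cdot625^{Nr}e^{-8Nr}<1$. Fix $P$ outside these events. Since
$T$ is symmetric, polarization gives
\[
|\langle TX,Y\rangle|\le\frac\varepsilon4\big(\|X+Y\|_2^2+\|X-Y\|_2^2\big)
\le\frac1{64}\qquad(X,Y\in\mathcal M).
\]
Passing to $4\conv\mathcal M$ in both arguments costs a factor $16$, and
\eqref{eq:rip} follows.
\end{proof}

We deduce two estimates of Carl and Defant \cite{CD}, one from the kernel of $P$ and
one from its range.

\begin{proposition}\label{prop:basic}
For $1\le n\le N^2$ and $2\le q\le\infty$,
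\begin{align}
c_n(1,2)&\lesssim\sqrt{N/n},\label{eq:kernel}\\
c_n(2,q)&\lesssim\sqrt k/N+N^{1/q-1/2}.\label{eq:range}
\end{align}
\end{proposition}

\begin{proof}
Let $r$, $P$, and $T$ be as in Lemma~\ref{lem:rip}. Given $A$, order its singular
value decomposition decreasingly and cut it into consecutive blocks of $r$ terms,
the last one possibly shorter. This gives $A=A_1+A_2+\cdots$ with
\[
\|A_{i+1}\|_2\le r^{-1/2}\|A_i\|_1\qquad\text{and}\qquad
\|A-A_1\|_\infty\le r^{-1/2}\|A_1\|_2 .
\]

\noindent\emph{Step 1.} If $A\in\ker P$, then $TA=-A$, and \eqref{eq:rip} implies
\[
2\|A\|_2=2|\langle TA,A\rangle|^{1/2}\le\sum_i\|A_i\|_2
\le\|A\|_2+r^{-1/2}\|A\|_1 .
\]
Thus $\|A\|_2\le r^{-1/2}\|A\|_1$. For $n>KN$, choose the largest $r$ with $KNr<n$.
Then $Kr\le N$, the kernel is admissible, and $r\ge n/(2KN)$. This proves
\eqref{eq:kernel}. For $n\le KN$ it follows from \eqref{eq:trivial}.

\smallskip\noindent\emph{Step 2.} If $A\in\ran P$, then
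$\|A_1\|_2^2=\langle A,A_1\rangle=\langle A,PA_1\rangle$. By \eqref{eq:rip} we have
$\|PA_1\|_2^2\le\frac{2Kr}{N}\|A_1\|_2^2$. The Cauchy--Schwarz inequality now gives
$\|A_1\|_2\le\sqrt{2Kr/N}\,\|A\|_2$, and hence
\begin{equation}\label{eq:onrange}
\|A\|_q\le\|A_1\|_2+N^{1/q}\|A-A_1\|_\infty
\le\sqrt{2K/N}\,\big(\sqrt r+N^{1/q}\big)\|A\|_2 .
\end{equation}
Choose $r=\lceil k/N\rceil$. If $Kr\le N$, the range of $P$ is admissible. If
$Kr>N$, the last factor in front of $\|A\|_2$ exceeds $1$. In both cases this factor
bounds $c_n(2,q)$, and \eqref{eq:range} follows from $\sqrt r\le\sqrt{k/N}+1$.
\end{proof}

\section{The case $0<q\le p\le\infty$}\label{sec:qp}

The following proposition is line one of Theorem~\ref{thm:A}, with explicit
constants.

\begin{proposition}
If $0<q<p\le\infty$, then
\[
\Big\lceil\frac k{2N}\Big\rceil^{1/q-1/p}\le c_n(p,q)
\le\Big\lceil\frac kN\Big\rceil^{1/q-1/p}.
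\]
\end{proposition}

\begin{proof}
For the upper bound, apply \eqref{eq:rank} on the admissible space
$M_{\lceil k/N\rceil}$. For the lower bound, let $F$ be admissible and take $A\in F$
from Lemma~\ref{lem:extreme}. Its singular values are at most $1$, so
$\|A\|_p\le\|A\|_q^{q/p}$. Hence
\[
\frac{\|A\|_q}{\|A\|_p}\ge\big(\|A\|_q^q\big)^{1/q-1/p}
\ge\Big\lceil\frac k{2N}\Big\rceil^{1/q-1/p}.\qedhere
\]
\end{proof}

\section{The case $0<p<q\le\infty$}\label{sec:pq}

In this section $p<q$. For $1\le p<q\le2$ we write
$\theta:=\frac{1/p-1/q}{1/p-1/2}\in(0,1]$ and note that
\begin{equation}\label{eq:large}
t_p^\theta\le\sqrt2\,N^{1/q-1/p}\qquad\text{if }n\ge N^2/2 .
\end{equation}

\subsection{The upper bounds}

Line five is covered by \eqref{eq:trivial}. The other lines are listed in order.

\begin{proposition}\label{prop:upper}
We have
\begin{enumerate}
\item[(a)] $c_n(p,q)\lesssim_{p,q}\min\{1,N/n\}^{1/p-1/q}$ if $p\le1$ and $q\le2$;
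\item[(b)] $c_n(p,q)\lesssim t_p^\theta$ if $1\le p<q\le2$;
\item[(c)] $c_n(p,q)\lesssim t_p$ if $1\le p\le2\le q$;
\item[(d)] $c_n(p,q)\lesssim_{p,q}N^{1/q-1/p}$ if $n\ge N^2/2$ and
$k\le N^{1+2/q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Lemma~\ref{lem:holder} gives $c_n(p,q)\le c_n(1,2)^{2(1/p-1/q)}$. Now use
\eqref{eq:kernel} and \eqref{eq:trivial}.

(b), (c) Since $\|A\|_1\le N^{1-1/p}\|A\|_p$, the estimates \eqref{eq:kernel} and
\eqref{eq:trivial} yield $c_n(p,2)\lesssim t_p$. For $q\le2$ we have
$c_n(p,q)\le c_n(p,2)^\theta$ by Lemma~\ref{lem:holder}. For $q\ge2$ we have
$c_n(p,q)\le c_n(p,2)$.

(d) For $q\le2$ this follows from (a), (b), and \eqref{eq:large}. Let $q>2$. Then
\eqref{eq:range} gives $c_n(2,q)\lesssim N^{1/q-1/2}$. It remains to note that, by
\eqref{eq:rank} and Lemma~\ref{lem:holder} respectively,
\[
c_n(p,q)\le N^{1/2-1/p}c_n(2,q)\quad(p\ge2),\qquad
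c_n(p,q)\le c_n(2,q)^{\frac{1/p-1/q}{1/2-1/q}}\quad(p<2).\qedhere
\]
\end{proof}

\subsection{The lower bounds}

This time \eqref{eq:trivial} covers line six, and lines two to five remain.

\begin{proposition}\label{prop:lower}
We have
\begin{enumerate}
\item[(a)] $c_n(p,q)\ge\lceil n/N\rceil^{1/q-1/p}$ for all $p<q$;
\item[(b)] $c_n(p,q)\ge t_p^\theta/8$ if $1\le p<q\le2$;
\item[(c)] $c_n(p,q)\ge t_p/4$ if $1\le p\le2\le q$ and $n\le N^2/2$;
\item[(d)] $c_n(p,q)\ge1/4$ if $2\le p<q$ and $n\le N^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The space $M_{\lceil n/N\rceil}$ has dimension at least $n$, so it shares a
non-zero matrix with every admissible subspace. Apply \eqref{eq:rank} to this
matrix.

(b) For $n>N^2/2$, combine \eqref{eq:trivial} and \eqref{eq:large}. For
$n\le N^2/2$, define $\rho$ by $\rho^{1/2-1/p}=t_p$. Since
$N^{1/2-1/p}\le t_p\le1$, we have $1\le\rho\le N$. The integer
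$r:=\lceil\rho\rceil\le N$ satisfies $r^{1/2}/t_p\le r^{1/p}$ and $r\le2\rho$.
Lemma~\ref{lem:average} therefore gives
\[
c_n(p,q)\ge\tfrac14r^{1/q-1/p}\ge\tfrac18\rho^{1/q-1/p}=\tfrac18t_p^\theta .
\]

(c) Take $r=1$ in Lemma~\ref{lem:average}.

(d) We have $c_n(p,q)\ge c_n(2,q)$ and $t_2=1$, so (c) applies.
\end{proof}

The proof of Theorem~\ref{thm:A} is now complete.

\begin{rmk}
The supplementary estimates of \cite[Theorem B]{HPV}, with constants depending on
$p$ and $q$, follow from the same tools. Let $q\ge2$ and $p<q$.

For $p\le1$, Proposition~\ref{prop:lower}(a) and Proposition~\ref{prop:upper}(a)
give
\[
\min\{1,N/n\}^{1/p-1/q}\lesssim_pc_n(p,q)\le c_n(p,2)
\lesssim_p\min\{1,N/n\}^{1/p-1/2}.
\]

For $r=1$ and any $n$, the matrix in the proof of Lemma~\ref{lem:average} satisfies
$\|A\|_q\ge\langle A,W\rangle=\|A\|_2^2\ge k/N^2$. Thus $c_n(2,q)\ge\sqrt k/N$, and
Lemma~\ref{lem:holder} yields the bound of \cite{HM},
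\[
c_n(p,q)\ge\big(\sqrt k/N\big)^{\frac{1/p-1/q}{1/2-1/q}}\qquad(2\le p<q).
\]

Finally, if $p\ge2$ or $n\ge N^2/2$, then
\[
c_n(p,q)\lesssim_pN^{1/2-1/p}\big(\sqrt k/N+N^{1/q-1/2}\big).
\]
For $p\ge2$ this follows from \eqref{eq:rank} and \eqref{eq:range}. Let $p<2$ and
$r=\lceil k/N\rceil$. If $8Kr>N$, the bracket is bounded below by an absolute
constant, and $c_n(p,q)\le c_n(p,2)\lesssim_pN^{1/2-1/p}$ suffices. Otherwise, each
$A\in\ran P$ with $\|A\|_2=1$ has $\|A_1\|_2\le1/2$ and
$\|A-A_1\|_\infty\le\sqrt{2K/N}$. Then
$3/4\le\|A-A_1\|_2^2\le(2K/N)^{1-p/2}\|A\|_p^p$. Hence
$\|A\|_p\gtrsim_pN^{1/p-1/2}$, and \eqref{eq:onrange} gives the claim.
\end{rmk}

\end{document}
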